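\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{\textup{(F$\Lambda$)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\FR}{FR}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\title{A characterisation of Property (FA) for automorphism groups of free products}
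\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the automorphism group of a free product of finitely many freely indecomposable groups to have Serre's Property (FA). Infinite cyclic factors are allowed, and nothing is assumed about the other factors, not even finite generation. This closes the gap between the necessary and the sufficient conditions of Andrew, and settles the case of positive free rank. We also give the corresponding characterisations for the outer automorphism group and for actions on $\R$-trees.
\end{abstract}

\section{Introduction}

A group has Property (FA) if it cannot act on a simplicial tree without fixing a point. By a theorem of Serre \cite[I.6.1]{Serre}, there are three ways for this to fail: the group may be a non-trivial amalgam, it may map onto $\Z$, or it may be the union of a strictly increasing sequence of subgroups. We say that a group has \emph{uncountable cofinality} if it is not such a union. In particular, finitely generated groups have uncountable cofinality.

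Throughout the paper
\begin{equation}\label{eq:G}
G=A_1^{*n_1}*\dots*A_d^{*n_d}*F_r,\qquad k=n_1+\dots+n_d,\qquad k+r\geq 2.
\end{equation}
Here $A_1,\dots,A_d$ are pairwise non-isomorphic, non-trivial, freely indecomposable and not infinite cyclic, $A_i^{*n_i}$ is the free product of $n_i\geq1$ copies of $A_i$, and $F_r$ is free of rank $r$. By Grushko's theorem, every finitely generated non-trivial free product has this form.

Bogopolski \cite{Bogopolski} proved that $\Aut(F_r)$ has Property (FA) for $r\geq3$; other proofs are in \cite{CV,Bridson}. Free products of groups of order two were treated by Varghese \cite{Varghese}, and most free products of finite cyclic groups by Leder \cite{Leder}. Andrew \cite{Andrew} considered general factors with $r=0$. She showed that if $\Aut(G)$ has Property (FA), then every $n_i$ is at least $4$, except possibly for one which equals $1$, and every $\Aut(A_i)\wr S_{n_i}$ has Property (FA). She proved the converse under the additional hypothesis that every $A_i$ has Property (FA). She also excluded $r=2$, and $r=1$ when some $n_i=1$, and left the other cases with $r,k>0$ open. Recently Chen, Zhang and Zhao \cite{CZZ} gave sufficient conditions, for finitely generated $G$, for fixed points in CAT(0) spaces. For trees their main theorems concern $r=0$ and all $n_i\geq4$, and they cover surface groups as factors; their appendix has a version allowing a free part.

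We answer the question for every group \eqref{eq:G}, both for $\Aut(G)$ and for $\Out(G)$. For finite factors the answer is as follows, the case $r=0$ of part (1) being Andrew's.

\begin{cor}\label{cor:finite}
Suppose that every $A_i$ is finite.
\begin{enumerate}
\item $\Aut(G)$ has Property (FA) if and only if either $r\geq3$, or $r=0$ and no subfamily of $n_1,\dots,n_d$ has sum $2$ or $3$.
\item $\Out(G)$ has Property (FA) if and only if either $r\geq3$; or $r=1$, $d=1$ and $n_1\neq2$; or $r=0$ and no subfamily of $n_1,\dots,n_d$ has sum $3$.
\end{enumerate}
\end{cor}

The general answer involves the holomorph $\Hol(A)=A\rtimes\Aut(A)$. Wreath products are permutational, so $B\wr S_n=B^n\rtimes S_n$ and $B\wr S_1=B$.

\begin{thm}\label{thm:aut}
The group $\Aut(G)$ has Property (FA) if and only if one of the following holds.
\begin{enumerate}
\item $r=0$; every $n_i$ is at least $4$, except possibly for one which equals $1$; and every $\Hol(A_i)\wr S_{n_i}$ has Property (FA).
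\item $r\geq3$; every $\Out(A_i)\wr S_{n_i}$ has Property (FA); and every $\Hol(A_i)$ has uncountable cofinality.
\end{enumerate}
\end{thm}

For $n\geq2$, Cornulier and Kar \cite{CK} showed that $B\wr S_n$ has Property (FA) exactly when $B$ has finite abelianisation and uncountable cofinality. If $A_i$ is finitely generated, the last condition in (2) follows from the one before it, since $\Hol(A_i)$ maps onto $\Out(A_i)$ with finitely generated kernel.

A \emph{character} of a group is a homomorphism $\chi$ to $\Z$. It is \emph{invariant} if $\chi\circ\varphi=\chi$ for every automorphism $\varphi$, and \emph{semi-invariant} if always $\chi\circ\varphi=\pm\chi$. Consider the following conditions, the first of which implies the second (Lemma \ref{lem:chars}).
\begin{itemize}
\item[$(C_i)$] $A_i^{*n_i}$ has no non-zero semi-invariant character.
\item[$(C_i')$] $\Aut(A_i)\wr S_{n_i}$ has no action on the simplicial line in which $\Inn(A_i)^{n_i}$ acts as a non-trivial group of translations.
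\end{itemize}
When $r=0$, call the index $i$ \emph{exceptional} if $d=1$, or if $d=2$ and $n_i=1$. Equivalently, once one copy of $A_i$ is removed, all remaining factors are isomorphic.

\begin{thm}\label{thm:out}
Suppose $(k,r)\neq(2,0)$. Then $\Out(G)$ has Property (FA) if and only if every $\Out(A_i)\wr S_{n_i}$ has Property (FA), every $\Hol(A_i)$ has uncountable cofinality, and one of the following holds.
\begin{enumerate}
\item $r\geq3$.
\item $r=1$, $d=1$, $n_1\neq2$, and $(C_1)$ holds.
\item $r=0$, and
\begin{enumerate}[label=(\alph*)]
\item no subfamily of $n_1,\dots,n_d$ has sum $3$;
\item $(C_i')$ holds if $i$ is exceptional, and $(C_i)$ holds for every other $i$;
\item if $n_i=n_j=1$ with $i\neq j$, then $\Aut(A_i)$ and $\Aut(A_j)$ have Property (FA).
\end{enumerate}
\end{enumerate}
\end{thm}

In the omitted case $\Out(G)$ is just $\prod_i\Aut(A_i)\wr S_{n_i}$ (Proposition \ref{prop:small}). Finite groups satisfy all the conditions on the factors, so Corollary \ref{cor:finite} follows.

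When $G$ is finitely generated and $r=0$, Theorem \ref{thm:aut} and Lemma \ref{lem:chars} say that Andrew's necessary conditions become sufficient once the conditions $(C_i)$ are added. This lies strictly between her two theorems. For example, $A=\Z\times\Z/2$ has finite automorphism group, and it has a non-zero semi-invariant character but no non-zero invariant one. So $\Aut(A^{*4})$ has Property (FA) although $A$ does not, while $\Aut(A*(\Z/2)^{*4})$ meets her necessary conditions and does not have Property (FA). In positive free rank, $\Aut(\Z^2*\Z^2*F_3)$ has Property (FA) and $\Aut(\Z^2*F_3)$ does not.

Like Leder and Andrew, we find fixed points by applying Helly's theorem to a generating set. The use of commuting conjugate subgroups is also familiar; see \cite{CV,CK,CZZ}. The main additional step is to consider all the conjugations of one factor together. They form a copy of the free product of the other factors, on which translation length is invariant under every automorphism. This is restrictive enough to replace any fixed point hypothesis on the factors themselves.

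\begin{rem}\label{rem:FR}
Both theorems remain true if (FA) is replaced throughout by (F$\R$), the fixed point property for isometric actions on complete $\R$-trees. Characters then take values in $\R$, and the simplicial line becomes the real line. We prove the two versions together.
\end{rem}

\section{Background}

\subsection{Actions on trees}

Fix $\Lambda\in\{\Z,\R\}$. A \emph{tree} is a simplicial tree if $\Lambda=\Z$ (subdivided when necessary to remove inversions), and a complete $\R$-tree if $\Lambda=\R$. We write \FL{} for the corresponding fixed point property. Characters take values in $\Lambda$, and an \emph{action on the line} is an action by maps $x\mapsto\pm x+b$ with $b\in\Lambda$. Groups act on the left.

Property \FL{} passes to quotients and finite direct products. It implies uncountable cofinality and the vanishing of all characters. A group generated by finitely many subgroups of uncountable cofinality has uncountable cofinality.

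Write $\|g\|$ for the translation length of an isometry $g$, and $g\sim h$ if $g$ and $h$ have a common fixed point. A group is \emph{locally elliptic} if all its elements are elliptic. For the basic facts about isometries of trees see \cite[I.6]{Serre} and \cite[Section 1]{CM}.

\begin{lem}\label{lem:basic}
Let $g$ and $h$ be elliptic isometries of a tree.
\begin{enumerate}
\item $\|gh\|=2\dist(\Fix(g),\Fix(h))$. In particular, $g\sim h$ if and only if $gh$ is elliptic.
\item A set of elliptic isometries, any two of which have a common fixed point, generates a locally elliptic group. Every finite subset of a locally elliptic group has a common fixed point.
\item If $S$ is a subtree and $gS$ meets $S$, then $g$ fixes a point of $S$.
\item If $g$ normalises a locally elliptic group $H$, then $g\sim u$ for all $u\in H$. So if one locally elliptic group normalises another, their product is locally elliptic.
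\item If there is an isometry $s$ such that each of $g,h$ has a common fixed point with each of $sgs^{-1},shs^{-1}$, then $g\sim h$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is standard, and (2) follows from (1) and Helly's theorem for subtrees. For (3), choose $p$ with $p,gp\in S$; then $g$ fixes the midpoint of $[p,gp]$. For (4), apply (3) to $S=\Fix(u)$. Part (5) is \cite[Lemma 2.4]{Andrew}: a bridge between $\Fix(g)$ and $\Fix(h)$ would lie in both $s\Fix(g)$ and $s\Fix(h)$, which would be disjoint.
\end{proof}

By (4), a product of commuting elliptic isometries is elliptic. Hence a product of commuting isometries, exactly one of which is hyperbolic, is hyperbolic.

\begin{lem}\label{lem:commute}
Suppose a group $H$ of isometries commutes with a hyperbolic isometry, or with a conjugate of itself. Then $\|h\|=|\chi(h)|$ for some character $\chi$ of $H$. If $\chi\neq0$, there is a unique $H$-invariant line, and $H$ translates it according to $\chi$. In particular, $H$ is locally elliptic if it is generated by elliptic elements or has no non-zero character.
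\end{lem}

\begin{proof}
The centraliser of a hyperbolic isometry preserves its oriented axis, so acts on that axis by translations. If $H$ commutes with a conjugate of itself and is not locally elliptic, then it commutes with a hyperbolic isometry.
\end{proof}

\begin{lem}\label{lem:global}
Let $\Gamma$ have uncountable cofinality and act on a tree. If a normal subgroup $N$ is locally elliptic and $\Gamma/N$ has \FL, then $\Gamma$ fixes a point.
\end{lem}

\begin{proof}
If $N$ fixes a point, use the action of $\Gamma/N$ on $\Fix(N)$. Suppose it does not. Choose a point $p$, and for finite $S\subseteq N$ let $p_S$ be the point of $\Fix(S)$ nearest to $p$. The segments $[p,p_S]$ increase with $S$. If their lengths were bounded, the $p_S$ would converge to a point fixed by $N$. So their union is a ray $R$, and every element of $N$ fixes a subray of $R$.

If $N$ fixed a second end, it would fix pointwise the line joining the two ends. So the end of $R$ is the only end fixed by $N$, and $\Gamma$ fixes it. The amount of translation towards this end is a character of $\Gamma/N$, hence zero. Thus $\Gamma$ is the union of the pointwise stabilisers of a decreasing sequence of subrays. One of these stabilisers is $\Gamma$, a contradiction.
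\end{proof}

We use the result of Cornulier and Kar \cite{CK} in the following form.

\begin{lem}\label{lem:wreath}
For $n\geq2$, the group $B\wr S_n$ has \FL{} if and only if $B$ has uncountable cofinality and no non-zero character.
\end{lem}

\begin{proof}
A character of $B$ gives one of $B\wr S_n$ by summation, and an increasing union $B=\bigcup B_j$ gives $B\wr S_n=\bigcup B_j\wr S_n$. Conversely, under the stated conditions $B^n$ is locally elliptic by Lemmas \ref{lem:commute} and \ref{lem:basic}(4), and Lemma \ref{lem:global} applies.
\end{proof}

\subsection{Automorphisms of free products}

Fix a basis of $F_r$. The \emph{factors} of $G$ are the $k$ copies of the $A_i$, which we call \emph{peripheral}, and the $r$ groups $\langle t\rangle$ with $t$ in the basis. Distinct isomorphic factors are \emph{twins}, and a factor is \emph{repeated} if it has a twin. A pair $\{X,Y\}$ of distinct factors is \emph{isolated} if neither $X$ nor $Y$ has a twin outside $\{X,Y\}$.

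Let $\Fact(G)$ be the direct product of the automorphism groups of the factors. Let $\Perm(G)$ be the group permuting isomorphic factors by means of fixed compatible identifications. Together they generate
\[
P\cong\prod_i\bigl(\Aut(A_i)\wr S_{n_i}\bigr)\times\bigl(\Z/2\wr S_r\bigr).
\]
For a factor $X$, let $\widehat X$ be the free product of the other factors. We regard $\Aut(\widehat X)$ as a subgroup of $\Aut(G)$ acting trivially on $X$. For $w\in\widehat X$ define automorphisms which are the identity on $\widehat X$ by
\[
c_X(w)\colon x\mapsto w^{-1}xw\quad(x\in X),
\]
and, if $X=\langle t\rangle$,
\[
\lambda_t(w)\colon t\mapsto w^{-1}t,\qquad\rho_t(w)\colon t\mapsto tw.
\]
The maps $c_X,\lambda_t,\rho_t$ are injective homomorphisms $\widehat X\to\Aut(G)$. If $f$ is any one of them, then
\begin{equation}\label{eq:equiv}
\varphi f(w)\varphi^{-1}=f(\varphi(w))\qquad\text{for all }\varphi\in\Aut(\widehat X).
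\end{equation}
In particular $f(Y)\rtimes\Aut(Y)\cong\Hol(Y)$ for each factor $Y\neq X$. The groups $\lambda_t(\widehat X)$ and $\rho_t(\widehat X)$ commute, and they are conjugate by the inversion of $t$.

Put $M_X=c_X(\widehat X)$ if $X$ is peripheral, and $M_X=\lambda_t(\widehat X)\times\rho_t(\widehat X)$ if $X=\langle t\rangle$. In both cases $M_X$ contains $c_X(\widehat X)$ and is normalised by $\Aut(\widehat X)$. For a factor $Y\neq X$, let $M_X(Y)$ be the subgroup obtained by replacing $\widehat X$ with $Y$.

The next result is due to Fouxe-Rabinovitch \cite{FR}; see also \cite{Gilbert} and \cite[Proposition 3.1]{CG}.

\begin{thm}\label{thm:pres}
The group $\Aut(G)$ is generated by $P$ and the subgroups $M_X(Y)$. If $r=0$, then $\Aut(G)=\FR(G)\rtimes P$, where $\FR(G)$ is generated by the $c_X(y)$, for $y$ in a factor $Y\neq X$, subject to the relations
\begin{align*}
c_X(y)c_X(y')&=c_X(yy')&&(y,y'\in Y),\\
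[c_X(y),c_Z(v)]&=1&&(X\neq Z,\ y\notin Z,\ v\notin X),\\
[c_X(y)c_Z(y),c_X(z)]&=1&&(X,Y,Z\text{ distinct},\ y\in Y,\ z\in Z).
\end{align*}
The action of $\varphi\in P$ is given by $\varphi c_X(y)\varphi^{-1}=c_{\varphi(X)}(\varphi(y))$.
\end{thm}

Write $\ad(g)$ for the inner automorphism $u\mapsto gug^{-1}$ of $G$. For $y$ in a factor $Y$, let $\gamma(y)\in\Aut(Y)$ be the factor automorphism $u\mapsto yuy^{-1}$ of $Y$. Then
\begin{equation}\label{eq:ad}
\ad(y)=\gamma(y)\prod_{X\neq Y}c_X(y)^{-1},
\end{equation}
and the terms on the right commute.

Let $N$ be the subgroup generated by all the $M_X$ and all the $\gamma(y)$. It is normalised by $P$, hence normal in $\Aut(G)$. The group $\Aut(G)/N$ is a quotient of $\prod_i(\Out(A_i)\wr S_{n_i})\times(\Z/2\wr S_r)$.

\begin{lem}\label{lem:gen}
If $r\geq1$, then $N$ is generated by the $M_X(Y)$ for which $X$ or $Y$ is infinite cyclic.
\end{lem}

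\begin{proof}
Let $N_0$ be the group they generate, and let $t$ be a basis element. Let $y$ lie in a peripheral factor $Y$. For peripheral $X\neq Y$, conjugating $c_X(t)$ by $\rho_t(y)$ gives $c_X(t)c_X(y)$, so $c_X(y)\in N_0$. By \eqref{eq:ad} we have $\ad(t)\in N_0$, and conjugating it by $\rho_t(y)$ gives $\ad(t)\ad(y)$. So $\ad(y)\in N_0$, and $\gamma(y)\in N_0$ by \eqref{eq:ad} again.
\end{proof}

\subsection{Quotients}\label{sec:quot}

By the Kurosh subgroup theorem, an automorphism of $G$ sends each peripheral factor onto a conjugate of an isomorphic one. Each factor is its own normaliser, so we obtain a surjection
\[
\Out(G)\to\prod_i\Out(A_i)\wr S_{n_i}.
\]
For the same reason the normal closure of $A_i^{*n_i}$ is characteristic. So if $G'$ is obtained from \eqref{eq:G} by deleting some of the terms $A_i^{*n_i}$, there are homomorphisms $\Aut(G)\to\Aut(G')$ and $\Out(G)\to\Out(G')$. They are onto, since automorphisms of $G'$ extend to $G$.

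\subsection{Characters and holomorphs}

\begin{lem}\label{lem:chars}
Let $A=A_i$.
\begin{enumerate}
\item For any $n\geq2$, the group $A^{*n}$ has a non-zero semi-invariant character if and only if $A$ has a non-zero invariant character.
\item $(C_i)$ implies $(C_i')$.
\item $\Hol(A)\wr S_{n_i}$ has \FL{} if and only if $\Aut(A)\wr S_{n_i}$ has \FL, $\Hol(A)$ has uncountable cofinality, and $(C_i)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
The automorphisms $c_X(y)$ preserve every character. So by Theorem \ref{thm:pres}, semi-invariance of a character of $A^{*n}$ can be tested on $\Aut(A)\wr S_n$.

(1) A non-zero semi-invariant character is non-zero on every copy of $A$. An automorphism of one copy does not change it on another copy, and so preserves it. Conversely, an invariant character of $A$, used on each copy, gives an invariant character of $A^{*n}$.

(2) Suppose $\Aut(A)\wr S_{n_i}$ acts on the line, with each $\gamma(y)$ translating by $\chi(y)$. Then $\chi$ extends to a character of $A^{*n_i}$. Since $\gamma(\varphi(y))=\varphi\gamma(y)\varphi^{-1}$, we have $\chi\circ\varphi=\pm\chi$, the sign recording whether $\varphi$ preserves orientation. So $\chi$ is semi-invariant.

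(3) The group $\Hol(A)$ has no non-zero character if and only if $\Aut(A)$ has none and $A$ has no non-zero invariant character. Together with (1) and Lemma \ref{lem:wreath}, this deals with $n_i\geq2$.

Let $n_i=1$. A non-zero semi-invariant character gives an action of $\Hol(A)$ on the line without a fixed point, so the conditions are necessary. Suppose they hold and $\Hol(A)$ acts on a tree. If $a\in A$ is hyperbolic, then so is $a^{-1}\gamma(a)$, because $\gamma(a)$ is elliptic and commutes with $a$. But $a^{-1}\gamma(a)$ centralises $A$, so translation length on $A$ is $|\chi|$ for a non-zero character $\chi$. For $\varphi\in\Aut(A)$ we have $|\chi\circ\varphi|=|\chi|$. Since a group is not the union of two proper subgroups, $\chi\circ\varphi=\pm\chi$, contradicting $(C_i)$. So $A$ is locally elliptic, and Lemma \ref{lem:global} applies.
\end{proof}

We will use again the observation that $\chi$ is semi-invariant whenever $|\chi|$ is invariant under automorphisms.

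\section{Sufficient conditions}

In this section we prove that the conditions in Theorems \ref{thm:aut} and \ref{thm:out} are sufficient. By Lemma \ref{lem:global}, the work lies in showing that $N$ is locally elliptic. We begin by reducing this to the individual groups $M_X$. Let $W$ be the subgroup generated by the $M_X(Y)$ for which $\{X,Y\}$ is not isolated.

\begin{prop}\label{prop:W}
Suppose $\Aut(G)$ acts on a tree and every $M_X$ is locally elliptic. Then $W$ is locally elliptic.
\end{prop}

\begin{proof}
Let $g\in M_X(Y)$ and $h\in M_Z(V)$. First suppose that $(Z,V)\neq(Y,X)$, with no assumption about isolated pairs. There are three cases.
\begin{itemize}
\item If $Z=X$, then $g$ and $h$ both lie in $M_X$.
\item If $Z\neq X$ and $V\neq X$, then $h\in\Aut(\widehat X)$ normalises $M_X$.
\item If $V=X$, then $Z\notin\{X,Y\}$, so $g\in\Aut(\widehat Z)$ normalises $M_Z$.
\end{itemize}
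In each case $g\sim h$ by Lemma \ref{lem:basic}.

Now let $(Z,V)=(Y,X)$, where $\{X,Y\}$ is not isolated. By symmetry we may assume that $Y$ has a twin $Y'\neq X$. Let $s\in\Perm(G)$ interchange $Y$ and $Y'$. Then $sgs^{-1}\in M_X(Y')$ and $shs^{-1}\in M_{Y'}(X)$. By the previous paragraph, each of these has a common fixed point with each of $g$ and $h$. So $g\sim h$ by Lemma \ref{lem:basic}(5), and Lemma \ref{lem:basic}(2) completes the proof.
\end{proof}

An \emph{invariant length function} on a group $B$ is the translation length function $\ell$ of an action of $B$ on a tree, such that $\ell\circ\varphi=\ell$ for all $\varphi\in\Aut(B)$. When $\Aut(G)$ acts on a tree, \eqref{eq:equiv} shows that $w\mapsto\|c_X(w)\|$ is an invariant length function on $\widehat X$, and likewise for $\lambda_t$ and $\rho_t$. The next two lemmas give conditions under which such functions vanish.

\begin{lem}\label{lem:lengthZ}
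Let $\ell$ be an invariant length function on $H*\langle t\rangle$, where $t$ has infinite order.
\begin{enumerate}
\item The restriction of $\ell$ to $H$ is $|\chi|$ for a semi-invariant character $\chi$ of $H$.
\item If $\chi=0$ and $\ell(t)=0$, then $\ell=0$.
\item If $H$ has an infinite cyclic free factor, then $\ell=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that if $h$ is hyperbolic and $\|h^ng\|$ is bounded for $n\in\Z$, then $g$ interchanges the attracting and repelling ends $h^+$ and $h^-$. For any isometry $u$ and point $p$ we have
\[
\|u\|\geq\dist(p,u^2p)-\dist(p,up)=\dist(p,up)-2\dist\bigl(p,[u^{-1}p,up]\bigr).
\]
Take $u=h^ng$ and let $n\to\infty$. Then $up\to h^+$ and $u^{-1}p\to g^{-1}h^-$. If these ends are different, the right-hand side tends to infinity. So $gh^+=h^-$. Replacing $h$ by $h^{-1}$ gives $gh^-=h^+$, proving the claim.

(1) By invariance, $\ell(wt)=\ell(t)$ for all $w\in H$. If $H$ is locally elliptic, take $\chi=0$. Otherwise let $h\in H$ be hyperbolic. By the claim, $wt$ interchanges $h^+$ and $h^-$ for every $w\in H$. So $t$ reflects the axis of $h$, and $H$ acts on that axis by translations. The resulting character $\chi$ satisfies $|\chi|=\ell|_H$, and so is semi-invariant. Note that $\ell(t)=0$ in this case.

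(2) All elements $w$, $t$ and $wt$ with $w\in H$ are elliptic. Apply Lemma \ref{lem:basic}(1) and (2) to the generating set $H\cup\{t\}$.

(3) Write $H=H_0*\langle s\rangle$. Then $H$ is generated by the elements $sw$ with $w\in H_0$. Each is an automorphic image of $t$, so $|\chi(sw)|=\ell(t)$. If $\chi\neq0$ then $\ell(t)=0$, as noted in (1), and $\chi$ vanishes on these generators. So $\chi=0$, whence $\ell(t)=0$ and (2) applies.
\end{proof}

\begin{lem}\label{lem:length0}
Let $B$ be a free product of the form \eqref{eq:G} with free rank $0$, and let $\ell$ be an invariant length function on $B$. Suppose that $\ell$ vanishes on every factor, and on $X*Y$ for every isolated pair $\{X,Y\}$. Then $\ell=0$.
\end{lem}

\begin{proof}
Let $Y,Y'$ be twins, and let $y\in Y$ and $y'\in Y'$ be corresponding elements. We first show that $y\sim y'$. This is given if $\{Y,Y'\}$ is isolated. Otherwise there is a third copy $y''$, in a third factor. By invariance under permutations, the fixed sets of $y,y',y''$ are all at the same distance $\delta$ from one another.

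Suppose $\delta>0$. Two subtrees at distance $\delta$ from $\Fix(y'')$ which lie in different components of its complement are at least $2\delta$ apart. So $\Fix(y)$ and $\Fix(y')$ lie in the same component. By Lemma \ref{lem:basic}(3), $y''$ moves this component off itself, so $y''\Fix(y)$ and $\Fix(y')$ are at least $2\delta$ apart. Hence
\[
\ell(y''y\,y''^{-1}y')\geq4\delta>2\delta=\ell(yy').
\]
This contradicts invariance under $c_Y(y''^{-1})$. So $y\sim y'$.

Now let $x\in X$ and $y\in Y$, where $\{X,Y\}$ is not isolated. We may assume that $Y$ has a twin $Y'\neq X$. By the first step $S=\Fix(y)\cup\Fix(y')$ is a subtree. Also $\ell(xyx^{-1}y')=\ell(yy')=0$, so $xS$ meets $S$. By Lemma \ref{lem:basic}(3), either $x\sim y$ or $x\sim y'$. Since $\ell(xy)=\ell(xy')$, we get $x\sim y$ in both cases. All other pairs of elements of factors have common fixed points by hypothesis, so Lemma \ref{lem:basic}(2) applies.
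\end{proof}

We now go through the cases of the two theorems.

\begin{prop}\label{prop:r3}
If $r\geq3$, then $N$ is locally elliptic in every action of $\Aut(G)$ on a tree.
\end{prop}

\begin{proof}
Every $\widehat X$ has at least two infinite cyclic factors, so $M_X$ is locally elliptic by Lemmas \ref{lem:lengthZ}(3) and \ref{lem:basic}(4). No pair containing an infinite cyclic factor is isolated, so $W=N$ by Lemma \ref{lem:gen}. Now use Proposition \ref{prop:W}.
\end{proof}

When $r=0$, write $H_{X,Y}=c_X(Y)\rtimes\Aut(Y)\cong\Hol(Y)$ for distinct factors $X,Y$.

\begin{prop}\label{prop:aut0}
Under condition (1) of Theorem \ref{thm:aut}, $N$ is locally elliptic in every action of $\Aut(G)$ on a tree.
\end{prop}

\begin{proof}
The group $P$ has \FL, so it fixes a point. If $Y$ is repeated, then $\Hol(Y)$ has no non-zero character by Lemma \ref{lem:wreath}. We check that every $c_X(Y)$ is locally elliptic.
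\begin{enumerate}
\item If $Y$ is not repeated, then $H_{X,Y}$ has \FL.
\item If $X$ and $Y$ are both repeated, choose twins $X'$ and $Y'$ so that $X,Y,X',Y'$ are distinct. Then $H_{X,Y}$ commutes with its conjugate $H_{X',Y'}$, and Lemma \ref{lem:commute} applies.
\item Let $X$ be the unrepeated factor, and suppose $c_X(y)$ is hyperbolic. All the other terms on the right of \eqref{eq:ad} are elliptic, so $\ad(y)$ is hyperbolic. So is $\ad(y')$, where $y'$ is the copy of $y$ in a twin of $Y$. Now $H_{X,Y}$ fixes the element $y'$, and so commutes with $\ad(y')$. By Lemma \ref{lem:commute} it is locally elliptic, a contradiction.
\end{enumerate}
In $\widehat X$, every isomorphism class of factors has at least three members, except possibly for one class with a single member. So $\widehat X$ has no isolated pair, and $M_X$ is locally elliptic by Lemma \ref{lem:length0}. Nor does $G$ have an isolated pair, so $\FR(G)=W$ is locally elliptic by Proposition \ref{prop:W}. Since $P$ normalises it, Lemma \ref{lem:basic}(4) completes the proof.
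\end{proof}

For the remaining cases we view an action of $\Out(G)$ as an action of $\Aut(G)$ in which inner automorphisms act trivially. We need one more consequence of symmetry.

\begin{lem}\label{lem:direction}
Suppose $\Aut(G)$ acts on a tree. Let $\mathcal X$ be a set of at least three isomorphic factors, and let $w$ lie in a factor outside $\mathcal X$. If one of the elements $c_X(w)$ with $X\in\mathcal X$ is hyperbolic, then they all have the same axis and induce the same translation of it.
\end{lem}

\begin{proof}
They are conjugate and commute, so they are all hyperbolic with a common axis. Given distinct $X,X'\in\mathcal X$, choose a third factor $X''\in\mathcal X$. The transposition of $X$ and $X'$ commutes with $c_{X''}(w)$, so it preserves the axis and its orientation. It conjugates $c_X(w)$ to $c_{X'}(w)$.
\end{proof}

\begin{prop}\label{prop:out1}
In case (2) of Theorem \ref{thm:out}, $N$ is locally elliptic in every action of $\Out(G)$ on a tree.
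\end{prop}

\begin{proof}
Here $G=A^{*k}*\langle t\rangle$. The group $\rho_t(A^{*k})$ commutes with its conjugate $\lambda_t(A^{*k})$. By Lemma \ref{lem:commute} and \eqref{eq:equiv}, $\|\rho_t(w)\|=|\chi(w)|$ for a semi-invariant character $\chi$ of $A^{*k}$, which is zero by $(C_1)$. So $M_{\langle t\rangle}$ is locally elliptic. If $k=1$ we are done by Lemma \ref{lem:gen}, because $c_A(t)$ is inner.

Let $k\geq3$. The product of the $c_X(t)$ over all peripheral $X$ is inner, so each of them is elliptic by Lemma \ref{lem:direction}. For peripheral $X$ we have $\widehat X\cong A^{*(k-1)}*\langle t\rangle$, and $A^{*(k-1)}$ has no non-zero semi-invariant character by Lemma \ref{lem:chars}(1). So $M_X$ is locally elliptic by Lemma \ref{lem:lengthZ}(1) and (2). There are no isolated pairs, so $W=N$ by Lemma \ref{lem:gen}, and Proposition \ref{prop:W} applies.
\end{proof}

\begin{prop}\label{prop:out0}
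Suppose the conditions of Theorem \ref{thm:out} hold, in case (3). Then $N$ is locally elliptic in every action of $\Out(G)$ on a tree.
\end{prop}

\begin{proof}
Condition (a) says that no set of three factors is a union of isomorphism classes. So $k\geq4$, no class has size three, at most two classes have size one, and classes of sizes one and two do not both occur. In Steps 1--3, $Y$ is a copy of $A_i$.

\emph{Step 1: $\Aut(Y)$ is locally elliptic, except possibly when $Y$ is the only unrepeated factor.}
If $Y$ is one of two unrepeated factors, use (c). Let $Y$ be repeated. A character of $\Aut(Y)$ extends by summation to $\Aut(A_i)\wr S_{n_i}$. Condition $(C_i')$ holds by (b) and Lemma \ref{lem:chars}(2), so the character factors through $\Out(Y)$. It is therefore zero by Lemma \ref{lem:wreath}. As $\Aut(Y)$ commutes with a conjugate of itself, it is locally elliptic.

If $Y$ is repeated and $i$ is not exceptional, it follows from this and Lemma \ref{lem:chars}(1) that $\Hol(Y)$ has no non-zero character either.

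\emph{Step 2: $c_X(Y)$ is locally elliptic if $X$ has a twin $X'\neq Y$.}
This group commutes with its conjugate $c_{X'}(Y)$. So if it is not locally elliptic, it translates a line $L$ according to a non-zero semi-invariant character $\chi$ of $Y$, and $\Aut(Y)$ preserves $L$.

Suppose $i$ is not exceptional. Then $Y$ is repeated, by $(C_i)$. As no class has size three, $Y$ has a twin $Y'\notin\{X,X'\}$. Now $H_{X,Y}$ commutes with its conjugate $H_{X',Y'}$ and has no non-zero character, contradicting Lemma \ref{lem:commute}.

Suppose $i$ is exceptional, so that the $k-1\geq3$ factors other than $Y$ are isomorphic. By Lemma \ref{lem:direction} and \eqref{eq:ad}, $\gamma(y)$ translates $L$ by $(k-1)\chi(y)$ whenever $\chi(y)\neq0$. Such elements generate $Y$, so this holds for all $y\in Y$. This contradicts Step 1 if $n_i\geq2$, and $(C_i')$ if $n_i=1$.

\emph{Step 3: for $y\in Y$, the elements $\gamma(y)$ and $c_X(y)$ are all elliptic.}
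Since $\ad(y)$ acts trivially, it is impossible for exactly one term on the right of \eqref{eq:ad} to be hyperbolic. The terms not covered by Steps 1 and 2 are:
\begin{itemize}
\item $\gamma(y)$, if $Y$ is the only unrepeated factor;
\item $c_X(y)$, if $X$ and $Y$ are two unrepeated factors or form a class of size two;
\item the $c_X(y)$ with $X$ unrepeated, if $n_i\geq4$.
\end{itemize}
So we are done unless $n_i\geq4$, there are two unrepeated factors $K$ and $K'$, and both $c_K(y)$ and $c_{K'}(y)$ are hyperbolic. In that case $i$ is not exceptional. If $y'$ is the copy of $y$ in a twin of $Y$, then $H_{K,Y}$ commutes with the hyperbolic element $c_{K'}(y')$ and has no non-zero character. This contradicts Lemma \ref{lem:commute}.

\emph{Step 4: every $M_X$ is locally elliptic.}
Let $\{Y,Z\}$ be an isolated pair of $\widehat X$. Since $\{X,Y,Z\}$ is not a union of classes, $X$ has a twin $X'$ outside it. So $c_X(Y*Z)$ commutes with its conjugate $c_{X'}(Y*Z)$. It is generated by elliptic elements by Step 3, hence is locally elliptic. Now apply Lemma \ref{lem:length0} to $\widehat X$.

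\emph{Step 5: conclusion.}
By Proposition \ref{prop:W}, $W$ is locally elliptic. So is the direct product $I$ of the groups $\gamma(Y)$, which normalises $W$. Hence $WI$ is locally elliptic. Two distinct isolated pairs cannot share a factor, since their union would contradict (a). So if $\{X,Y\}$ is isolated, then $c_Z(Y)\leq W$ for all $Z\notin\{X,Y\}$. By \eqref{eq:ad}, $c_X(Y)$ then lies in $WI$ modulo inner automorphisms. Thus $N$ and $WI$ have the same image in $\Out(G)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:aut} and \ref{thm:out}]
In every case, each $\Out(A_i)\wr S_{n_i}$ has \FL{} and each $\Hol(A_i)$ has uncountable cofinality; for Theorem \ref{thm:aut}(1) this follows from Lemma \ref{lem:chars}(3). So $\Aut(G)/N$ has \FL. By Theorem \ref{thm:pres}, $\Aut(G)$ is generated by finitely many elements together with finitely many copies of the groups $\Hol(A_i)$, so it has uncountable cofinality. In any action of the group in question on a tree, $N$ is locally elliptic by Proposition \ref{prop:r3}, \ref{prop:aut0}, \ref{prop:out1} or \ref{prop:out0}. Lemma \ref{lem:global} gives a fixed point.
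\end{proof}

\section{Necessary conditions}

We deal first with cofinality, then with actions on the line, and finally with free products having few factors.

\begin{prop}\label{prop:cof}
Suppose $(k,r)\neq(2,0)$ and $\Out(G)$ has \FL. Then every $\Out(A_i)\wr S_{n_i}$ has \FL, and every $\Hol(A_i)$ has uncountable cofinality.
\end{prop}

\begin{proof}
The first statement follows from Section \ref{sec:quot}. Put $A=A_i$. Then $\Out(A)$ has uncountable cofinality, using Lemma \ref{lem:wreath} if $n_i\geq2$. Suppose $\Hol(A)$ is the union of subgroups $H_1\leq H_2\leq\cdots$, and let
\[
B_j=\{a\in A: a\in H_j\text{ and }\gamma(a)\in H_j\}.
\]
These are increasing subgroups with union $A$, and $B_j$ is preserved by $H_j\cap\Aut(A)$. Let $G_j\leq G$ be obtained from \eqref{eq:G} by replacing every copy of $A$ with the corresponding copy of $B_j$.

Each generator in Theorem \ref{thm:pres} preserves $G_j$ for all large $j$. So $\Aut(G)$ is the increasing union of the subgroups $\{\varphi:\varphi(G_m)=G_m\text{ for all }m\geq j\}$. For large $j$ these map onto $\Out(G)$. Fix such a $j$ with $B_j\neq1$. Then every automorphic image of an element of $G_j$ is conjugate into $G_j$.

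Let $a\neq1$ lie in a copy $Y$ of $A$. If $r\geq1$, consider $\rho_t(a)(t)=ta$. If $r=0$, then $k\geq3$. In that case choose non-trivial $x,z\in G_j$ in two further factors $X,Z$, and consider $c_X(a)(xz)=a^{-1}xaz$. In both cases we have a cyclically reduced word of length at least two which is conjugate into $G_j$. By the conjugacy theorem for free products, it is a cyclic permutation of a cyclically reduced word whose letters lie in $G_j$. So $a\in G_j$, and $B_j=A$.

Thus $H_j$ contains $A\rtimes\Inn(A)$, the kernel of $\Hol(A)\to\Out(A)$. Since $\Out(A)$ has uncountable cofinality, $H_m=\Hol(A)$ for some $m$.
\end{proof}

\begin{prop}\label{prop:line0}
Let $r=0$.
\begin{enumerate}
\item If $(C_i)$ fails, then $\Aut(G)$ acts on the line without a fixed point. If in addition $i$ is not exceptional, so does $\Out(G)$.
\item If $(C_i')$ fails, then $\Out(G)$ acts on the line without a fixed point.
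\end{enumerate}
\end{prop}

\begin{proof}
Both parts use the following construction. Suppose $\Aut(A_i)\wr S_{n_i}$ acts on the line, with $\varphi$ acting by $x\mapsto\eps(\varphi)x+\beta(\varphi)$. Suppose $\chi$ is a non-zero character of $A_i^{*n_i}$ with $\chi\circ\varphi=\eps(\varphi)\chi$. Let $P$ act through its projection to this wreath product, and extend $\chi$ by zero on the other factors. Choose integers $\mu(X)$ depending only on the isomorphism class of the factor $X$, and let $c_X(y)$ translate by $\mu(X)\chi(y)$.

The relations of $\FR(G)$ hold because translations commute. The conjugation relations in Theorem \ref{thm:pres} hold because $\chi\circ\varphi=\eps(\varphi)\chi$. So this defines an action of $\Aut(G)$. If $y$ lies in a copy $Y$ of $A_i$, then $\eps(\gamma(y))=1$, and by \eqref{eq:ad} the element $\ad(y)$ translates by
\begin{equation}\label{eq:shift}
\beta(\gamma(y))-\chi(y)\sum_{X\neq Y}\mu(X).
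\end{equation}
If $y$ lies in any other factor, $\ad(y)$ acts trivially.

(1) Take a non-zero semi-invariant character $\chi$, its sign $\eps$, and $\beta=0$. The choice $\mu=1$ gives the action of $\Aut(G)$. If $i$ is not exceptional, the factors other than $Y$ belong to at least two classes. So we can choose $\mu$, not zero on all of them, with $\sum_{X\neq Y}\mu(X)=0$. Then \eqref{eq:shift} vanishes, and some $c_X(y)$ is a non-trivial translation.

(2) Take an action for which $(C_i')$ fails, and put $\chi(y)=\beta(\gamma(y))$, as in Lemma \ref{lem:chars}(2). Keeping $\chi$, replace $\beta$ by $(k-1)\beta$, and take $\mu=1$. Again \eqref{eq:shift} vanishes, and some $c_X(y)$ is a non-trivial translation.
\end{proof}

\begin{prop}\label{prop:line1}
Let $r=1$. Then $\Aut(G)$ acts on the line without a fixed point. So does $\Out(G)$ if $d\geq2$, or if $d=1$ and $(C_1)$ fails.
\end{prop}

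\begin{proof}
Let $e\colon G\to\Z$ send $t$ to $1$ and the peripheral factors to $0$. Its kernel is characteristic, so $e\circ\varphi=\eps(\varphi)e$ with $\eps(\varphi)=\pm1$. Define the \emph{height} of a conjugate of a peripheral factor $X$ by $h(gXg^{-1})=e(g)$. This is well defined because $X$ is its own normaliser. Let $\beta_i(\varphi)$ be the sum of $h(\varphi(X))$ over the copies $X$ of $A_i$.

If $\psi(X)=gX'g^{-1}$, then $h(\varphi\psi(X))=h(\varphi(X'))+\eps(\varphi)h(\psi(X))$. Summing over $X$ gives
\[
\beta_i(\varphi\psi)=\beta_i(\varphi)+\eps(\varphi)\beta_i(\psi).
\]
So $x\mapsto\eps(\varphi)x+\beta_i(\varphi)$ defines an action of $\Aut(G)$, in which $\ad(g)$ translates by $n_ie(g)$. This proves the first statement. If $d\geq2$, use $n_2\beta_1-n_1\beta_2$ in place of $\beta_i$. Now inner automorphisms act trivially, and $c_X(t^{-1})$ translates by $n_2$ when $X$ is a copy of $A_1$.

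Finally let $d=1$, and let $\chi$ be a non-zero semi-invariant character of $A_1^{*k}$, extended to $G$ by $\chi(t)=0$. Checking on generators, every $\varphi\in\Aut(G)$ satisfies $\chi\circ\varphi=\eta\chi+me$ for some $\eta=\pm1$ and $m\in\Lambda$. So precomposition permutes the pairs $\pm(\chi+xe)$, for $x\in\R$, by the rule $x\mapsto\eta\eps(\varphi)x+\eta m$. After taking inverses, this is a left action of $\Out(G)$ on the line. In it $\rho_t(w)$ is a translation of length $|\chi(w)|$.
\end{proof}

The next proposition is essentially contained in \cite[Section 4]{CG} and \cite[Section 4]{Andrew}. We include a proof covering every pattern of isomorphisms among the factors.

\begin{prop}\label{prop:small}
Let $r=0$.
\begin{enumerate}
\item If $k=2$, then $\Aut(G)$ does not have Property (FA), and $\Out(G)\cong P$.
\item If $k=3$, then $\Out(G)$ does not have Property (FA).
\end{enumerate}
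\end{prop}

\begin{proof}
(1) Let $G=X*Y$. By Theorem \ref{thm:pres}, $\FR(G)=c_X(Y)*c_Y(X)$, and $P$ permutes these two free factors. So the action of $\FR(G)$ on its Bass--Serre tree extends to $\Aut(G)$. By \eqref{eq:ad}, passing to $\Out(G)$ identifies $c_X(y)$ with $\gamma(y)$ and $c_Y(x)$ with $\gamma(x)$. After this substitution all the relations already hold in $P$.

(2) Write $F=\Fact(G)$ and $\Gamma=(\FR(G)\rtimes F)/\Inn(G)$, so that $\Out(G)=\Gamma\rtimes\Perm(G)$. For a factor $Y$, with $X,Z$ the other two, let $V_Y=(c_X(Y)\times c_Z(Y))\rtimes F$. By Theorem \ref{thm:pres}, $\Gamma$ is obtained from the amalgam of the three groups $V_Y$ along $F$ by imposing the relations
\[
\gamma(y)=c_X(y)c_Z(y)\qquad\text{and}\qquad[c_X(y)c_Z(y),c_X(z)]=1.
\]
Given the first family, the second says that $[\gamma(y),c_X(z)]=1$, which already holds in $V_Z$. The first family kills the normal subgroup $\ad(Y)$ of $V_Y$, which has complement $c_X(Y)\rtimes F$. So $\Gamma$ is the amalgam of three groups $\overline V_Y\cong Y\rtimes F$ along the proper subgroup $F$. It acts without a fixed point on the Bass--Serre tree whose vertices are the cosets of $F$ and of the $\overline V_Y$. Since $\Perm(G)$ normalises $F$ and permutes the $\overline V_Y$, the action extends to $\Out(G)$.
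\end{proof}

One more small case is needed. For finite $A$ and $B$, Lyman showed that $\Out(A*B*\Z)$ has infinitely many ends; see \cite{Lyman}. We need a splitting for arbitrary factors, and give a direct proof in the appendix.

\begin{prop}\label{prop:ABZ}
If $(k,r)=(2,1)$, then $\Out(G)$ does not have Property (FA).
\end{prop}

\begin{proof}[Proof of necessity in Theorem \ref{thm:out}]
Suppose $\Out(G)$ has \FL. The conditions common to all three cases hold by Proposition \ref{prop:cof}. We have $r\neq2$, since otherwise $\Out(G)$ maps onto the non-trivial amalgam $\Out(F_2)\cong\mathrm{GL}_2(\Z)$. If $r=1$, then (2) holds by Propositions \ref{prop:line1} and \ref{prop:ABZ}. If $r=0$, then (b) holds by Proposition \ref{prop:line0}. Conditions (a) and (c) follow by applying parts (2) and (1) of Proposition \ref{prop:small}, respectively, to the quotients $\Out(G')$ of Section \ref{sec:quot}.
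\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:aut}]
Suppose $\Aut(G)$ has \FL; then so does $\Out(G)$. As above $r\neq2$, and $r\neq1$ by Proposition \ref{prop:line1}. If $r\geq3$, Proposition \ref{prop:cof} gives (2).

Let $r=0$. By Proposition \ref{prop:small} and Section \ref{sec:quot}, no subfamily of the $n_i$ has sum $2$ or $3$. This is the condition on multiplicities in (1), and it gives $k\geq4$. Each $\Aut(A_i)\wr S_{n_i}$ is a quotient of $\Aut(G)$ by Theorem \ref{thm:pres}, so has \FL. Each $\Hol(A_i)$ has uncountable cofinality by Proposition \ref{prop:cof}, and $(C_i)$ holds by Proposition \ref{prop:line0}. By Lemma \ref{lem:chars}(3), each $\Hol(A_i)\wr S_{n_i}$ has \FL.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrew} N. Andrew, \emph{Serre's Property (FA) for automorphism groups of free products}, J. Group Theory 24 (2021); arXiv:1907.07022.

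\bibitem{BF} M. Bestvina and M. Feighn, \emph{Bounding the complexity of simplicial group actions on trees}, Invent. Math. 103 (1991), 449--469.

\bibitem{Bogopolski} O. V. Bogopolski, \emph{Arboreal decomposability of groups of automorphisms of a free group}, Algebra and Logic 26 (1987).

\bibitem{Bridson} M. R. Bridson, \emph{A condition that prevents groups from acting nontrivially on trees}, Geom. Topol. Monogr. 14 (2008), 129--133.

\bibitem{CZZ} Q. Chen, Q. Zhang and D. Zhao, \emph{Fixed points for actions of automorphism groups of free products on CAT(0) spaces}, arXiv:2611.33876.

\bibitem{CG} D. J. Collins and N. D. Gilbert, \emph{Structure and torsion in automorphism groups of free products}, Quart. J. Math. Oxford 41 (1990), 155--178.

\bibitem{CK} Y. Cornulier and A. Kar, \emph{On Property (FA) for wreath products}, J. Group Theory 14 (2011), 165--174.

\bibitem{CM} M. Culler and J. W. Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. 55 (1987), 571--604.

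\bibitem{CV} M. Culler and K. Vogtmann, \emph{A group-theoretic criterion for property FA}, Proc. Amer. Math. Soc. 124 (1996), 677--683.

\bibitem{FR} D. I. Fouxe-Rabinovitch, \emph{\"Uber die Automorphismengruppen der freien Produkte I, II}, Mat. Sbornik 8 (1940) and 9 (1941).

\bibitem{Gilbert} N. D. Gilbert, \emph{Presentations of the automorphism group of a free product}, Proc. London Math. Soc. 54 (1987), 115--140.

\bibitem{GH} V. Guirardel and C. Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, arXiv:1901.05046.

\bibitem{Leder} N. Leder, \emph{Serre's property FA for automorphism groups of free products}, arXiv:1810.06287.

\bibitem{Lyman} R. A. Lyman, \emph{One-endedness of outer automorphism groups of free products of finite and cyclic groups}, arXiv:2305.04986.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 2003.

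\bibitem{Varghese} O. Varghese, \emph{The automorphism group of the universal Coxeter group}, arXiv:1805.06748.

\end{thebibliography}

\appendix
\section{A tree for \texorpdfstring{$\Out(A*B*\Z)$}{Out(A*B*Z)}}

We prove Proposition \ref{prop:ABZ}. The graph used below can be viewed as a graph of free splittings; compare the low-complexity cases in \cite[Section 2]{GH}.

Write $G=A*B*\langle t\rangle$, where $A$ and $B$ may be isomorphic. Let $T$ be the Bass--Serre tree of the circle with two vertices, carrying $A$ and $B$, and two edges, carrying trivial groups. Identify each vertex of $T$ with its stabiliser. The vertices are then the conjugates of $A$ and of $B$, and we say that they have \emph{type} $A$ or $B$ accordingly. There are two orbits of edges, represented by $\{A,B\}$ and $\{A,tBt^{-1}\}$; colour them red and blue. The group $\Aut(G)$ permutes the vertices, preserving or interchanging the two types, though it does not preserve adjacency.

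Let $\mathcal V$ be the set of $G$-orbits of unordered pairs of vertices of opposite types. It carries an action of $\Out(G)$. Let $v_n$ be the orbit of $\{A,t^nBt^{-n}\}$. The $v_n$ are distinct, since the height of the vertex of type $B$ minus that of the vertex of type $A$ is an invariant of the orbit. Let $\mathcal T$ be the simple graph with vertex set $\mathcal V$ whose edges are the $\Out(G)$-translates of $E=\{v_0,v_1\}$.

A geodesic of $T$ joining vertices of opposite types has odd length. Give each element of $\mathcal V$ the colour of the majority of the edges on the corresponding geodesic. Thus $v_0$ is red and $v_1$ is blue.

\begin{lem}\label{lem:colour}
If $\varphi\in\Aut(G)$ and $\varphi E\neq E$, then $\varphi v_0$ and $\varphi v_1$ have the same colour.
\end{lem}

\begin{proof}
Let $T'$ be the tree with the same vertices as $T$ whose edges are the images under $\varphi$ of the edges of $T$. It is a $G$-tree with two orbits of edges, $\varphi v_0$ and $\varphi v_1$. Map it equivariantly to $T$, by the identity on vertices and sending each edge homeomorphically onto a geodesic. Subdivide $T'$ so that edges map to edges. Since $\varphi E\neq E$, the number of orbits of edges is now finite and at least three.

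Such a map from a $G$-tree with more than two orbits of edges is not injective, so it identifies two distinct edges with a common vertex. These edges lie in different orbits, because edge stabilisers in $T$ are trivial. Folding them equivariantly (see \cite{BF}) gives a $G$-tree with exactly one orbit of edges fewer, through which the map factors. Repeating this, we factor our map as $T'\to S\to T$, where $T'\to S$ is onto and $S$ has exactly three orbits of edges. Pull back types and colours from $T$ to $S$.

The original edges of $T'$ embed in $T$, hence in $S$. Call their images in $S$ \emph{long segments}; they cover $S$. Call the endpoints of long segments \emph{special}. The special vertices map bijectively to the vertices of $T$. If $g\neq1$ fixes a vertex of $S$, it fixes the image of that vertex in $T$, and so fixes a special vertex. As edge stabilisers in $S$ are trivial, the two vertices of $S$ coincide. So non-special vertices have trivial stabiliser. They also have valence at least two, being interior to long segments.

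It follows that the graphs $G\backslash S$ and $G\backslash T$ both have fundamental group $G/\langle\!\langle A,B\rangle\!\rangle\cong\Z$, and that the map between them induces an isomorphism. So $G\backslash S$, having three edges, has three vertices: two special ones and one other, $w$. The rest of the argument is symmetric in the types, so assume that $w$ has type $B$.

Each edge of $G\backslash S$ has exactly one endpoint of type $B$. At least two edges meet $w$, and at least one meets the special vertex of type $B$. So exactly one edge $f$ meets that special vertex, and the other two join $w$ to the vertex of type $A$. These two form the only cycle of $G\backslash S$. Its image in $G\backslash T$ is essential, so they have different colours.

Now consider a long segment. Its edges which do not lie above $f$ come in consecutive pairs, meeting at lifts of $w$, and each pair has one edge of each colour. At least one of its edges lies above $f$, namely the one at its endpoint of type $B$. So its majority colour is the colour of $f$. This is therefore the colour of both $\varphi v_0$ and $\varphi v_1$.
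\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ABZ}]
By Lemma \ref{lem:colour}, $E$ is the only edge of $\mathcal T$ whose endpoints have different colours, so it lies on no cycle. Every edge is a translate of $E$, so $\mathcal T$ is a forest.

The groups $P$, $M_{\langle t\rangle}$, $c_A(B)$ and $c_B(A)$ fix $v_0$, while $c_A(t)$ and $c_B(t^{-1})$ send $v_0$ to $v_1$. These generate $\Aut(G)$, so the component of $\mathcal T$ containing $v_0$ is an $\Out(G)$-invariant tree. Finally, $c_B(t^{-1})$ sends $v_n$ to $v_{n+1}$ for every $n$. So the $v_n$ span a line which this element translates, and there is no global fixed point.
\end{proof}

\end{document}
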